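\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\X}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\A}{\mathsf A}
\newcommand{\D}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\begin{document}

\title{Perverse coherent sheaves and representations of stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

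\begin{abstract}
We extend the perverse $t$-structure on equivariant coherent sheaves to perversities which depend, in an arbitrary way, on an irreducible representation of the stabilizer as well as on the orbit. We find the exact condition for such a function to define a $t$-structure, and show that every $t$-structure with coherent ``intersection cohomology'' sheaves arises in this way. In characteristic zero this decides the existence of such sheaves for solvable groups, and for representations of semisimple groups, with finitely many orbits. They exist on all embeddings of a spherical homogeneous space if and only if the space is wavefront.
\end{abstract}

\maketitle

\section{Introduction}

Let an algebraic group $G$ act on a variety $X$, and let $D$ be the bounded derived category of equivariant coherent sheaves. By a theorem of Deligne, in the form given by Bezrukavnikov \cite[Theorem 1]{B}, a monotone and comonotone function on the generic points of invariant subvarieties defines a $t$-structure on $D$. Suppose that there are finitely many orbits, and that none is a divisor in the closure of another. Then the function can be chosen so that the heart has finite length. Its simple objects, the coherent IC-sheaves, are indexed by pairs $(O,L)$, where $O$ is an orbit and $L$ is an irreducible representation of its stabilizer.

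Later work has gone in two directions. In the first, the perversity remains a function of a point. Related constructions were given by Gabber \cite{Gab} and Kashiwara \cite{Kas}, and the theorem was extended to stacks in \cite{AB}. For converse statements and weaker hypotheses, see \cite{AJS,Ta,CLMP,L}.

The second direction is Achar's theory of staggered sheaves \cite{A}. It starts from an auxiliary filtration of the category, called an $s$-structure, and places $L$ in degree $r(O)-\operatorname{step}(L)$, where the step is additive in tensor products. Achar and Treumann \cite{AT} proved that a recessed $s$-structure gives IC-sheaves with no condition on dimensions. Flag varieties \cite{AS} and toric varieties \cite{Tr} provide examples.

We ask here which functions of the pair $(O,L)$ define a $t$-structure, and which actions admit IC-sheaves for some $t$-structure.

The first question has a complete answer, for all the stacks considered in \cite{AB} (Theorem \ref{main}). The function must be monotone and comonotone in a suitable sense, and must also be monotone along extensions. No $s$-structure is needed, and no compatibility with tensor products. For functions independent of $L$ one recovers \cite[Theorem 1]{B} and \cite[Theorem 3.10]{AB}. As far as IC-sheaves are concerned, the construction cannot be enlarged: the $t$-structures which have them correspond bijectively to the perversities which are moreover strictly monotone and comonotone (Theorem \ref{ic}).

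This classification makes it possible to prove non-existence as well as existence. Assume that the characteristic is zero and the number of orbits is finite. Theorem \ref{pair} gives a sufficient condition and a necessary condition, both finite systems of inequalities. For representations of semisimple groups it shows that the condition on dimensions in \cite{B} is necessary. For solvable groups the answer is quite different: IC-sheaves exist exactly when every orbit is attractive, in the sense of Definition \ref{attr} (Theorem \ref{affine}). They exist on all embeddings of a spherical homogeneous space exactly when the space is wavefront (Theorem \ref{spherical}); this includes all embeddings of symmetric spaces. Example \ref{quadric} is a smooth variety with three orbits which has IC-sheaves, although neither the perverse nor the staggered construction produces them. We do not obtain a finite criterion for every action; see Remark \ref{open}.

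The pairs $(O,L)$ index the indecomposable injective quasi-coherent sheaves, and our main tool is Gabriel's theory of these \cite{G}. The set $\JH(F)$ below is Kanda's atom support \cite{Kan}. The combination of Noetherian induction and duality in Theorem \ref{main} follows \cite{B}. Multiplication by a high power of an ideal in Theorem \ref{pair}(a) is borrowed from \cite{AS}, and the ``if'' part of Theorem \ref{affine} can also be deduced from \cite{AS,AT}.

\section{Preliminaries}

As in \cite{AB}, let $\X$ be a Noetherian algebraic stack with affine diagonal, equipped with a dualizing complex. Put $D=D^b(Coh(\X))$, and let $\D$ be the duality functor on $D$. By \cite[\S2]{AB}, every quasi-coherent sheaf is the union of its coherent subsheaves, and $D$ is a full subcategory of $D^+(QCoh(\X))$. In particular $QCoh(\X)$ is locally Noetherian, so every injective object is a direct sum of indecomposable ones \cite{G}. Each object of $D$ has a minimal injective resolution $J$, that is, one with $\ker d^n$ essential in $J^n$ for all $n$.

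Fix a smooth affine surjection $\pi:Y\to\X$ with $Y$ an affine scheme. For a point $x$ of $\X$, let $I_x$ be the ideal of its reduced closure $\bar x$. Choose a generic point $\xi$ of $\pi^{-1}(\bar x)$, and write $F_x=(\pi^*F)_\xi$. A property holds \emph{at $x$} if it holds for these stalks.

Let $\A_x$ be the quotient of the category of coherent sheaves supported on the set $\bar x$ by those which vanish at $x$. Its objects have finite length. Let $\Sigma_x$ be the set of classes of its simple objects, and put $\Sigma=\bigsqcup_x\Sigma_x$. If $\X=X/G$ and $x$ is an orbit $G/H$, then $\Sigma_x$ is the set of irreducible representations of $H$.

A \emph{model} of $\sigma\in\Sigma_x$ is a coherent sheaf supported on $\bar x$, of class $\sigma$, with no nonzero subsheaf vanishing at $x$. Any sheaf of class $\sigma$ has a quotient which is a model. We call $\sigma$ a \emph{constituent} of a quasi-coherent sheaf $F$ if some model of $\sigma$ is a subquotient of $F$. The set of constituents is denoted by $\JH(F)$, and $\JH_x(F)=\JH(F)\cap\Sigma_x$.

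\begin{Lem}\label{models}
a) A nonzero subsheaf of a model of $\sigma$ is a model of $\sigma$. Two models of $\sigma$ contain isomorphic models. Every nonzero quasi-coherent sheaf contains a model; hence every coherent sheaf has a finite filtration whose quotients are models.

b) The injective hull $E_\sigma$ of a model of $\sigma\in\Sigma_x$ depends only on $\sigma$. It is supported on $\bar x$, and each of its nonzero subsheaves contains a model of $\sigma$. Every injective is a direct sum of sheaves $E_\sigma$.

c) We have $\sigma\in\JH(F)$ iff $\Hom(F,E_\sigma)\ne0$. Thus $\JH$ takes extensions and sums of subsheaves to unions.

d) If $F$ is coherent, then $\JH_x(F)$ is the set of composition factors of the objects $F/I_x^mF$ of $\A_x$, $m\geq1$. For any $F$, the set $\JH_x(F)$ is empty iff $F_x=0$.
\end{Lem}

\begin{proof}
a) The first claim is clear. An isomorphism in $\A_x$ between models $M,M'$ is represented by a map from a nonzero subsheaf of $M$ to $M'$. Its kernel vanishes at $x$, so it is zero.

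In a nonzero quasi-coherent sheaf, choose a nonzero coherent subsheaf $F$ with minimal support. If this support were a union of proper closed subsets $Z_1,Z_2$, then $I_{Z_1}^mF$ would be nonzero and supported on $Z_2$ for large $m$. So the support is some $\bar x$. A nonzero subsheaf of $F$ of minimal length in $\A_x$ is a model.

b) Any two nonzero subsheaves of a model $M$ meet, so all of them have the same injective hull. If $F\subset E_\sigma$ is coherent, the Artin--Rees lemma gives $I_x^mF\cap M=0$ for large $m$, whence $I_x^mF=0$. The rest follows from (a).

c) The image of a nonzero map to $E_\sigma$ contains a model of $\sigma$. The converse follows from injectivity.

d) By (b), a map from a coherent $F$ to $E_\sigma$, $\sigma\in\Sigma_x$, factors through some $F/I_x^mF$. This gives the first claim. The second follows from it by Nakayama's lemma and (c).
\end{proof}

Let $\Gamma_x$ be the functor of sections supported on $\bar x$, with values in $QCoh(\X)$, and let $\cH^n_x$ be its derived functors. We have $\Gamma_xE_\sigma=E_\sigma$ if $\sigma$ lies over a point of $\bar x$, and $\Gamma_xE_\sigma=0$ otherwise. Every injective is a summand of the direct image of an injective on $Y$. Since $\pi$ is affine, flat base change shows that the $\cH^n_x$ pull back to the usual local cohomology sheaves on any smooth chart. In particular, $\cH^n_x(K)\to\cH^n(K)$ is an isomorphism at $x$ if $x$ is a generic point of a closed set containing $\supp K$.

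The local cohomology of the dualizing complex at $x$ is concentrated in one degree, denoted by $-\dim x$. Set
\[
\Phi^n(K)=\cH_x^{-n-\dim x}(\D K),\qquad K\in D.
\]
Local duality \cite[V.6]{H} says that $\Phi^n(K)_x$ is, functorially in $K$, the Matlis dual of $\cH^n(K)_x$. Hence $\Phi^0$ induces an exact anti-involution of $\A_x$. We write $\sigma\mapsto\sigma^*$ for its action on $\Sigma_x$.

\begin{Lem}\label{dual}
For $\sigma\in\Sigma_x$ and $K\in D$, we have $\sigma\in\JH(\cH^nK)$ iff $\sigma^*\in\JH(\Phi^nK)$.
\end{Lem}

\begin{proof}
Apply $\Phi^n$ to the maps $\cH^n(K)[-n]\leftarrow\tau^{stand}_{\le n}K\to K$. The resulting maps are isomorphisms at $x$, so we may assume that $K=F$ is a sheaf and $n=0$. At $x$, the maps $\Phi^0(F/I_x^mF)\to\Phi^0(F)$ are injective and their images exhaust the target. Now use Lemma \ref{models}(c,d).
\end{proof}

\section{Perverse coherent sheaves}

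\subsection{Construction of the $t$-structure}

A \emph{perversity} is any function $p:\Sigma\to\mathbb Z$. Its dual is given by $\bar p(\sigma)=-\dim x-p(\sigma^*)$ for $\sigma\in\Sigma_x$.

\begin{Def}
Let $K\in D$. We write

$K\in D^{p,\le0}$ if $n\le p(\sigma)$ for all $x$, $n$ and $\sigma\in\JH_x(\cH^nK)$;

$K\in D^{p,\ge0}$ if $n\ge p(\sigma)$ for all $x$, $n$ and $\sigma\in\JH_x(\cH^n_xK)$.
\end{Def}

Both classes are closed under extensions, and under $[1]$ and $[-1]$ respectively. Put $D^{p,>0}=D^{p,\ge0}[-1]$.

\begin{Lem}\label{supports}
a) $\D(D^{p,\le0})=D^{\bar p,\ge0}$.

b) Let $K'\to K\to K''$ be a distinguished triangle with $K'\in D^{p,\le0}$ and $K''\in D^{p,\ge0}$. Then $\supp K=\supp K'\cup\supp K''$. The sequences
\[
0\to\cH^nK'\to\cH^nK\to\cH^nK''\to0
\]
are exact at each generic point of any closed set containing $\supp K$.
\end{Lem}

\begin{proof}
Part (a) follows from Lemma \ref{dual}. For (b), let $x$ be a generic point of a closed set containing $\supp K'\cup\supp K''$. A constituent $\sigma\in\Sigma_x$ of the image of $\cH^{n-1}K''\to\cH^nK'$ would satisfy $n\le p(\sigma)\le n-1$. So these maps vanish at $x$. Taking the closed set to be the union itself gives the first claim, and the second follows.
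\end{proof}

\begin{Def}
A model $M$ of $\sigma$ is \emph{good} if $p(\rho)\ge p(\sigma)$ for all $\rho\in\JH(M)$. It is \emph{strictly good} if the inequality is strict for $\rho\ne\sigma$. The perversity $p$ is

\emph{(strictly) monotone} if every $\sigma$ has a (strictly) good model;

\emph{(strictly) comonotone} if $\bar p$ is (strictly) monotone;

\emph{infinitesimally monotone} if $\Ext^1_{\A_x}(\sigma,\rho)\ne0$ implies $p(\rho)\ge p(\sigma)$, for all $x$ and all $\sigma,\rho\in\Sigma_x$.
\end{Def}

A model of $\sigma\in\Sigma_x$ has constituents over exactly the points of $\bar x$. Thus, if $p$ is constant on each $\Sigma_x$, the last condition is empty and the other definitions are those of \cite{B,AB}.

If $\sigma$ has a (strictly) good model, then every model of $\sigma$ contains one, by Lemma \ref{models}(a). If $p$ is infinitesimally monotone, so is $\bar p$. In that case two consecutive factors of a composition series in $\A_x$ can be interchanged whenever the lower one has smaller perversity. So each $F\in\A_x$ has a subobject $F_{\ge n}$ such that $p\ge n$ on the factors of $F_{\ge n}$, and $p<n$ on those of $F/F_{\ge n}$.

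\begin{Lem}\label{key}
Let $p$ be infinitesimally monotone, let $J$ be a minimal injective resolution of $K\in D$, and let $x$ be a point. The following are equivalent:

i) $n>p(\sigma)$ whenever $\sigma\in\JH_x(\cH^n_xK)$;

ii) $n>p(\sigma)$ whenever $\sigma\in\Sigma_x$ and $E_\sigma$ is a summand of $J^n$.

\noindent If they fail, there are $\sigma\in\Sigma_x$, an integer $n\le p(\sigma)$, a model $M$ of $\sigma$, and a morphism $M[-n]\to K$ which induces an injection $M\to\cH^n_xK$.
\end{Lem}

\begin{proof}
We first show that
\begin{equation}\label{hull}
p(\sigma)\le p(\rho)\quad\text{for }\rho\in\Sigma_x,\ \sigma\in\JH_x(E_\rho).
\end{equation}
Indeed, $\sigma$ is a factor of some coherent $F\subset E_\rho$. The object $F_{\ge p(\sigma)}$ is represented by a nonzero subsheaf of $E_\rho$, so $\rho$ is one of its factors.

The set $\JH_x(\Gamma_xJ^n)$ is the union of the sets $\JH_x(E_\rho)$, where $E_\rho$ runs over the summands of $J^n$ with $\rho\in\Sigma_x$. Hence (ii) implies (i).

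Suppose that (ii) fails in degree $m$. Let $n$ be the least integer for which $J^n$ has a summand $E_\sigma$ with $\sigma\in\Sigma_x$ and $p(\sigma)\ge m$. Then $n\le m\le p(\sigma)$, and $\sigma\notin\JH(\Gamma_xJ^{n-1})$ by \eqref{hull}. As $J$ is minimal, $E_\sigma\cap\ker d^n$ contains a model $M$ of $\sigma$. The intersection $M\cap d(\Gamma_xJ^{n-1})$ is zero, since otherwise it would be a model of $\sigma$ and a subquotient of $\Gamma_xJ^{n-1}$. This gives the required morphism, and shows that (i) fails.
\end{proof}

\begin{Prop}\label{hom}
If $p$ is infinitesimally monotone, then $\Hom(K',K)=0$ for $K'\in D^{p,\le0}$ and $K\in D^{p,>0}$.
\end{Prop}

\begin{proof}
Let $J$ be a minimal injective resolution of $K$. By Lemmas \ref{key} and \ref{models}(c),
\[
\Hom(K',J^n[-n])=\Hom(\cH^nK',J^n)=0
\]
for all $n$. The complex $J$ is an iterated extension of finitely many $J^n[-n]$ and of a complex lying in degrees above those of $K'$.
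\end{proof}

\begin{Thm}\label{main}
The pair $(D^{p,\le0},D^{p,\ge0})$ is a $t$-structure on $D$ if and only if $p$ is monotone, comonotone and infinitesimally monotone. This $t$-structure is bounded, and it determines $p$.
\end{Thm}

\begin{proof}
Assume the three conditions. Let $\cT=D^{p,\le0}*D^{p,>0}$ be the class of middle terms of distinguished triangles with first term in $D^{p,\le0}$ and last term in $D^{p,>0}$. The operation $*$ is associative \cite[1.3.10]{BBD}, so $D^{p,\le0}*\cT*D^{p,>0}\subset\cT$. By Proposition \ref{hom}, it suffices to show that $\cT$ contains every $K$ supported on a given closed set $Z$.

We use Noetherian induction on $Z$. For a fixed generic point $x$ of $Z$, we use a second induction on
\[
\ell(K)=\sum_n\operatorname{length}\cH^n(K)_x .
\]
If $\ell(K)=0$, the support of $K$ is smaller than $Z$. Otherwise choose $m$ and $\rho\in\JH_x(\cH^mK)=\JH_x(\cH^m_xK)$.

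Suppose that $m\le p(\rho)$. Take a morphism $M[-n]\to K$ from Lemma \ref{key}, and shrink $M$ to a good model. Then $M[-n]\in D^{p,\le0}$. The morphism is injective on $\cH^n$ at $x$, so its cone, which is supported on $Z$, has smaller $\ell$. Hence $K\in D^{p,\le0}*\cT\subset\cT$.

Suppose that $m>p(\rho)$. Then $\rho^*$ occurs in the local cohomology of $(\D K)[-1]$ in degree $1-m-\dim x\le\bar p(\rho^*)$. The preceding construction, applied to $\bar p$, gives a triangle $K_1\to(\D K)[-1]\to K_2$ supported on $Z$, with $K_1\in D^{\bar p,\le0}$ and $\ell(K_2)<\ell(\D K)$. Duality preserves $\ell$. So the triangle
\[
(\D K_2)[-1]\to K\to(\D K_1)[-1]
\]
shows that $K\in\cT*D^{p,>0}\subset\cT$. Thus we have a $t$-structure.

Every coherent sheaf has a finite filtration whose quotients are good models. So the $t$-structure is bounded above, and by duality it is bounded below. The number $p(\sigma)$ is the largest $n$ such that $M[-n]\in D^{p,\le0}$ for some model $M$ of $\sigma$.

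Conversely, assume that the pair is a $t$-structure. Let $F$ be a coherent sheaf supported on $\bar x$, and apply Lemma \ref{supports}(b) to the truncation triangle of $F[-n]$. We get coherent sheaves $F',F''$ supported on $\bar x$ and an exact sequence $0\to F'\to F\to F''\to0$ in $\A_x$. Here $p\ge n$ on the whole of $\JH(F')$, and $p<n$ on $\JH_x(F'')$.

If $F$ is an extension with subobject $\rho$ and quotient $\sigma$, and $p(\rho)<p(\sigma)=n$, then $F'$ splits it. So $p$ is infinitesimally monotone. If $F$ is a model of $\sigma$ and $n=p(\sigma)$, then a quotient of $F'$ is a good model of $\sigma$. So $p$ is monotone. By Lemma \ref{supports}(a) the same applies to $\bar p$.
\end{proof}

\subsection{Coherent IC-sheaves}

Let $\sigma\in\Sigma_x$. We say that $K\in D$ \emph{has class $\sigma$ in degree $n$} if it is supported on $\bar x$, the sheaf $\cH^nK$ has class $\sigma$, and the other cohomology sheaves vanish at $x$. Two such complexes are \emph{linked}: they are joined by a chain of morphisms, between complexes supported on $\bar x$, which are isomorphisms at $x$.

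\begin{Def}
A bounded $t$-structure on $D$ is an \emph{IC $t$-structure} if, for each $\sigma\in\Sigma$, its heart contains a simple object $\IC_\sigma$ which has class $\sigma$ in some degree.

A perversity is \emph{strict} if it is strictly monotone, strictly comonotone and infinitesimally monotone.
\end{Def}

\begin{Lem}\label{generate}
The heart of an IC $t$-structure has finite length, and the $\IC_\sigma$ are all of its simple objects. A complex is supported on a closed set $Z$ iff all composition factors of its $t$-cohomology objects are $\IC_\sigma$ with $\sigma$ lying over $Z$.
\end{Lem}

\begin{proof}
The complexes whose $t$-cohomology has finite length, with factors of this kind, form a triangulated subcategory $D'$. Its objects are supported on $Z$, and we must show that it contains every complex supported on $Z$. By Noetherian induction it contains those with smaller support. By Lemma \ref{models}(a), it remains to consider a model of $\sigma\in\Sigma_x$ with $\bar x=Z$. This is linked to a shift of $\IC_\sigma$, and the cones of the linking morphisms have smaller support.
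\end{proof}

\begin{Thm}\label{ic}
a) The heart $\cP$ of the $t$-structure of Theorem \ref{main} has finite length if and only if $p$ is strict.

b) Theorem \ref{main} gives a bijection between strict perversities and IC $t$-structures on $D$. The object $\IC_\sigma$ has class $\sigma$ in degree $p(\sigma)$.
\end{Thm}

\begin{proof}
By Lemma \ref{supports}(b), perverse truncations do not enlarge supports, and neither does passage to subquotients in $\cP$. The lemma also shows that each $\cH^n$ is an exact functor from objects of $\cP$ supported on $\bar x$ to $\A_x$. Finally, if $M$ is a model of $\sigma$ and $n=p(\sigma)$, it shows that
\[
P(M)={}^pH^0(M[-n])
\]
has class $\sigma$ in degree $n$.

\emph{A strict perversity gives an IC $t$-structure.} Let $M$ be a strictly good model of $\sigma\in\Sigma_x$, let $n=p(\sigma)$, and let $Q\in\cP$ vanish at $x$. Define $q$ to be $p$ on $\Sigma_x$ and $p-1$ elsewhere. Then $q$ is infinitesimally monotone, $M[-n]\in D^{q,\le0}$, and $Q\in D^{q,>0}$. By Proposition \ref{hom},
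\[
\Hom(P(M),Q)=\Hom(M[-n],Q)=0 .
\]
Dually, there is $P'\in\cP$ of class $\sigma$ in degree $n$ with $\Hom(Q,P')=0$ for all such $Q$.

Apply Lemma \ref{key} to $P'$, and shrink the resulting model to a strictly good one, again called $M$. We obtain a morphism $P(M)\to P'$ which is an isomorphism at $x$. Its image has class $\sigma$ in degree $n$, and has no nonzero subobject or quotient vanishing at $x$. So the image is simple. By Lemma \ref{generate}, $\cP$ has finite length.

\emph{Finite length implies strictness.} Let $\cP$ have finite length, and let $M$ be a model of $\sigma\in\Sigma_x$. Some composition factor $Q$ of $P(M)$ has class $\sigma$ in degree $n=p(\sigma)$.

Condition (i) of Lemma \ref{key} holds for $Q$ at every $y\in\bar x$ other than $x$. Otherwise there would be a nonzero map to $Q$ from some $K\in D^{p,\le0}$ supported on $\bar y$. Then $Q$ would be a quotient of ${}^pH^0K$, and so would be supported on $\bar y$. The same argument applies to $\D Q$. By Lemma \ref{dual}, this gives $p>n$ on $\JH_y(\cH^nQ)$. So a quotient of $\cH^nQ$ is a strictly good model of $\sigma$. By duality $p$ is also strictly comonotone. This proves (a).

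\emph{Every IC $t$-structure comes from a perversity.} Let $(D^{\le0},D^{\ge0})$ be an IC $t$-structure, with truncation functors $\tau$. Define $p(\sigma)$ as the degree in which $\IC_\sigma$ has class $\sigma$.

To a complex $K$ supported on $\bar x$ attach the list, with multiplicities, of the pairs $(\sigma,i)$ such that $\sigma\in\Sigma_x$ and $\IC_\sigma$ is a factor of the $i$-th $t$-cohomology of $K$. By Lemma \ref{generate}, the truncations of $K$ are supported on $\bar x$, and the list is empty iff $K$ vanishes at $x$. So linked complexes have the same list. It follows that the list is a single pair $(\sigma,i)$ iff $K$ is linked to $\IC_\sigma[-i]$, that is, iff $K$ has class $\sigma$ in degree $p(\sigma)+i$.

Let a sheaf $F$ represent an extension in $\A_x$ with subobject $\rho$ and quotient $\sigma$, where $p(\rho)<p(\sigma)=n$. The list of $F[-n]$ consists of $(\sigma,0)$ and $(\rho,n-p(\rho))$. Hence $\tau_{\le0}(F[-n])$ and $\tau_{>0}(F[-n])$ have classes $\sigma$ and $\rho$, both in degree $n$. Thus $\sigma$ embeds in $F$, and the extension splits. So $p$ is infinitesimally monotone.

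Suppose that some $K\in D^{>0}$ does not lie in $D^{p,>0}$, and take $M[-n]\to K$ from Lemma \ref{key}. As $n\le p(\sigma)$, the map $\tau_{\le0}(M[-n])\to M[-n]$ is an isomorphism at $x$. Its composite with the map to $K$ is therefore nonzero on $\cH^n_x$. This contradicts $\Hom(D^{\le0},D^{>0})=0$. Hence $D^{\ge0}\subset D^{p,\ge0}$.

The dual $t$-structure is an IC $t$-structure with function $\bar p$, so we also get $D^{\le0}\subset D^{p,\le0}$. By Proposition \ref{hom} both inclusions are equalities. Theorem \ref{main}, Lemma \ref{generate} and part (a) now show that $p$ is strict.
\end{proof}

\subsection{Existence of IC-sheaves}

For the rest of the paper $k$ is algebraically closed of characteristic zero, and $\X=X/G$. Here $G$ is a connected linear algebraic group acting with finitely many orbits on a reduced separated $k$-scheme $X$ of finite type. We assume that $X$ is covered by $G$-stable open sets which embed equivariantly in projectivizations of $G$-modules. This is automatic for normal $X$ \cite{Su}. Points of $\X$ are orbits, and we normalize the dualizing complex so that $\dim y$ is the dimension of the orbit $y$.

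Given $y$, fix a point $o\in y$. Let $H=R\ltimes U$ be a Levi decomposition of its stabilizer, and let $\h,\fu$ be the Lie algebras of $H,U$. Let $N$ be the fibre of $I_y/I_y^2$ at $o$. The set $\Sigma_y$ consists of the irreducible $R$-modules $L$, and $L^*$ is the contragredient $L^\vee$ twisted by a fixed character.

\begin{Def}\label{attr}
A cocharacter $\lambda$ of $H$ is \emph{non-negative} if its weights on $\h\oplus N$ are $\ge0$. The orbit $y$ is \emph{attractive} if some non-negative $\lambda$ has only positive weights on $N$. It is \emph{neutral} if every non-negative $\lambda$ acts trivially on $\h\oplus N$.
\end{Def}

A non-negative $\lambda$ can be conjugated into $R$. It is then central in $R^0$, since its weights on the Lie algebra of $R$ are symmetric about zero. Taking the product of its conjugates under $R/R^0$, we see that for an attractive orbit $\lambda$ can be chosen central in $R$.

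We will use a slice at $o$. Embed a $G$-stable neighbourhood of $y$ in $\mathbb P(V)$, with $o=[v]$. Let $V'$ be an $R$-stable complement to $kv+\g v$, and view $v+V'$ as an affine subspace of $\mathbb P(V)$. The action map $G\times(v+V')\to\mathbb P(V)$ is smooth at $(1,o)$. Since $R$ is reductive, $o$ has an $R$-stable affine neighbourhood $S$ in $X\cap(v+V')$ such that this map is smooth along $G\times S$, all irreducible components of $S$ contain $o$, and $S\cap\bar y=\{o\}$.

By base change $G\times S\to X$ is smooth. So $S$ is reduced, $T_o^*S=N$, and restriction of equivariant sheaves to $S$ is exact and commutes with local cohomology. For $F$ supported on $\bar y$, the set $\JH_y(F)$ consists of the irreducible $R$-modules in $F|_S$. The ring $\cO(S)$ embeds in its completion at $o$, so each irreducible $R$-module in $\cO(S)$ occurs in a tensor power of $N$.

\begin{Lem}\label{constant}
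Let $p$ be infinitesimally monotone, and put $W=\fu\oplus N$. There is a non-negative cocharacter $\lambda$, central in $R$, with the following property. If $R'$ is the kernel of the action of $R$ on the fixed subspace $W^\lambda$, then $p$ is constant on the irreducible $R/R'$-modules.
\end{Lem}

\begin{proof}
We first show that
\begin{equation}\label{tensor}
p(L')\ge p(L)\quad\text{if }L'\text{ occurs in }L\otimes W.
\end{equation}
For $F\in\A_y$, the $\cO(S)$-submodule $F_{\ge n}|_S$ of $F|_S$ is the sum of the $R$-isotypic components of perversity $\ge n$. Take a finite-dimensional $G$-module $V_1$ containing $L$, and put $F=V_1\otimes\cO_X/I_y^2$. Then $F|_S=V_1\otimes(k\oplus N)$. The submodule $F_{\ge p(L)}|_S$ contains $L\otimes1$, hence also $L\otimes N$.

Next, $H/R$ is affine, so some finite-dimensional $H$-module $V_2$ has a vector $e$ with stabilizer $R$. The $H$-submodule $(L\otimes V_2)_{\ge p(L)}$ contains $L\otimes e$, hence also $L\otimes\fu e\cong L\otimes\fu$. This proves \eqref{tensor}.

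Choose a central non-negative $\lambda$ with $\dim W^\lambda$ minimal, and let $W_i$ be the irreducible summands of $W^\lambda$. Over $\mathbb Q$, central cocharacters of $R$ are dual to characters of $R$. No central cocharacter is $\ge0$ on all $\det W_i$ and $>0$ on one of them, for adding it to a large multiple of $\lambda$ would decrease $W^\lambda$. By Farkas' lemma, $\bigotimes_i(\det W_i)^{a_i}$ is trivial for some positive integers $a_i$. Hence each
\[
W_i^\vee=\Lambda^{\dim W_i-1}W_i\otimes(\det W_i)^{-1}
\]
occurs in a tensor power of $W^\lambda$. Since $W^\lambda$ is a faithful $R/R'$-module, every irreducible $R/R'$-module occurs in such a power. So for any two of them, $L$ and $L'$, the module $L'$ occurs in some $L\otimes(W^\lambda)^{\otimes m}$. Now apply \eqref{tensor}.
\end{proof}

Call a pair of integer-valued functions $p^-\le p^+$ on the set of orbits \emph{admissible} if, for all $y\subset\bar x\setminus x$,
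\[
p^+(y)>p^+(x),\qquad p^-(y)<p^-(x)+\dim x-\dim y .
\]

\begin{Thm}\label{pair}
a) If there is an admissible pair with $p^-=p^+$ on all non-attractive orbits, then $D$ has an IC $t$-structure.

b) If $D$ has an IC $t$-structure, then there is an admissible pair with $p^-=p^+$ on all neutral orbits.

In particular, the condition in (a) is necessary and sufficient when every orbit is attractive or neutral.
\end{Thm}

\begin{proof}
a) For each attractive $y$ fix $\lambda$ as in Definition \ref{attr}, central in $R$, and let $w(L)$ be its weight on $L\in\Sigma_y$. Put $p(L)=p^+(y)$ if $w(L)\ge0$, and $p(L)=p^-(y)$ otherwise. On the other orbits put $p=p^\pm$. By Theorem \ref{ic} it suffices to show that $p$ is strict.

Let $0\to L'\to F\to L\to0$ be a non-split extension of simple objects in $\A_y$, with $y$ attractive. If $I_yF\ne0$, then $L'$ is a quotient of $N\otimes L$, so $w(L')>w(L)$. Otherwise $F$ is an $H$-module. Its part of weight $\ge w(L)$ is a submodule, which would split the extension if $w(L')<w(L)$. Thus $p$ is infinitesimally monotone.

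Let $M$ be a model of $\sigma\in\Sigma_x$. Consider the model $M'=(\prod_yI_y)^mM$, where $y$ runs over the orbits in $\bar x\setminus x$. Every $L\in\JH_y(M')$ occurs in $N^{\otimes j}\otimes M|_o$ for some $j\ge m$. If $y$ is attractive and $m$ is large, this gives $w(L)\ge0$ and $w(L^*)<0$. So for large $m$, all these $y$, and all $L\in\JH_y(M')$, we have
\begin{gather*}
p(L)=p^+(y)>p^+(x)\ge p(\sigma),\\
\bar p(L)=-\dim y-p^-(y)>-\dim x-p^-(x)\ge\bar p(\sigma).
\end{gather*}
Thus $M'$ is strictly good for both $p$ and $\bar p$.

b) By Theorem \ref{ic} there is a strict perversity $p$. Put
\[
\Sigma_y^+=\JH_y(\cO_X),\qquad \Sigma_y^-=\bigcup_{z,n}\JH_y(\cH^n_y\cO_{\bar z}),
\]
where $z$ runs over all orbits. Both sets contain the trivial module. Let $p^+(y)$ be the supremum of $p$ on $\Sigma^+_y$, and $p^-(y)$ its infimum on $\Sigma_y^-$. Then $p^-\le p^+$.

Let $y\subset\bar x\setminus x$. Each element of $\Sigma_x^+$ has a strictly good model which is a subquotient of $\cO_X$. This model has a constituent in $\Sigma^+_y$, so $p^+(y)\ge p^+(x)+1$. By Lemma \ref{dual}, the duals of the elements of $\Sigma^-_y$ are the constituents over $y$ of the sheaves $\cH^n(\D\cO_{\bar z})$. So the same argument for $\bar p$ gives $p^-(y)\le p^-(x)+\dim x-\dim y-1$.

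If $y$ is neutral, the group $R'$ of Lemma \ref{constant} acts trivially on $N$, hence on $S$. It therefore acts trivially on the quotients of $\cO_S$ and on their local cohomology, and so on all members of $\Sigma_y^\pm$. Thus $p^-(y)=p^+(y)$. Finally, replace any infinite values of $p^+(y)$ by $c-\dim y$, and of $p^-(y)$ by $-c$, with $c$ large.
\end{proof}

\begin{Cor}
Suppose that all orbits are neutral; this is the case if $G$ is semisimple and $X$ is a $G$-module. Then $D$ has an IC $t$-structure iff no orbit is a divisor in the closure of another.
\end{Cor}

\begin{proof}
An admissible pair with $p^-=p^+$ forces $\dim x-\dim y\ge2$ for $y\subset\bar x\setminus x$. Under this condition $p^\pm(y)=\lfloor-\frac12\dim y\rfloor$ is admissible. For a module $X$ over a semisimple group, the character $\det(\h\oplus N)=\det\g\otimes\det X^\vee$ of $H$ is trivial, so every orbit is neutral.
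\end{proof}

\begin{Thm}\label{affine}
Suppose that the inclusion of each orbit in $X$ is an affine morphism; this is the case if $G$ is solvable. Then $D$ has an IC $t$-structure if and only if every orbit is attractive.
\end{Thm}

\begin{proof}
If every orbit is attractive, apply Theorem \ref{pair}(a) with $p^-=0$ and $p^+(y)=\dim X-\dim y$.

Conversely, let $p$ be strict, and suppose that $y$ is not attractive. Take $\lambda$ from Lemma \ref{constant}; then $N^\lambda\ne0$. We first find an orbit $x$ with $\dim x=\dim y+1$, and a curve $C\subset x$, fixed pointwise by $\lambda$, with $o\in\overline C$.

The weights of $\lambda$ on $\cO(S)$ are $\ge0$. So the ring of functions on the fixed subscheme $S^\lambda$ is isomorphic to the subring $\cO(S)^\lambda$, and is reduced. Its cotangent space at $o$ is $N^\lambda\ne0$. Hence $S^\lambda$ has positive dimension at $o$.

Let $s\in S^\lambda$ and $z=Gs$. The scheme $S\cap z$ is smooth of pure dimension $\dim z-\dim y$. Its tangent space at $s$ is a quotient of the kernel of the surjection
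\[
\g\to T_s\mathbb P(V)/T_s(v+V').
\]
As a $\lambda$-module the target is $\Hom(kv,V/(kv+V'))$, independently of $s$. So the kernel has the same weights as at $s=o$, where it is $\h$. Thus the weights on $T_s(S\cap z)$ are $\ge0$. They are also $\le0$, because $T_s^*S$ is a subquotient of $\cO(S)$. It follows that the component of $S\cap z$ through $s$ lies in $S^\lambda$. Call such components \emph{leaves}; they form a finite partition of $S^\lambda$.

Choose a leaf $C\ne\{o\}$ of least dimension whose closure $\overline C$ in $S$ contains $o$, and let $x$ be the orbit containing $C$. By hypothesis $C$ is affine, so $\overline C\setminus C$ has pure codimension one in $\overline C$. Take a component of $\overline C\setminus C$ through $o$. Its generic point lies in a leaf contained in $\bar x\setminus x$. That leaf has smaller dimension than $C$, so it is $\{o\}$. Hence $\dim C=1$, as required.

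After shrinking $X$ we may assume that $\bar x=x\cup y$. Let $\nu:Z\to\bar x$ be the normalization. All orbits in $Z$ have codimension at most one, so $Z$ is smooth. The closure of $C$ in $Z$ contains a $\lambda$-fixed point $\tilde o$ over $o$. The orbit of $\tilde o$ is a divisor $\Delta$, and its stabilizer $\tilde H$ has finite index in $H$. Let $\chi$ be the character of $\tilde H$ on the conormal line. A $\lambda$-semi-invariant local equation of $\Delta$ at $\tilde o$ is not identically zero on $C$, so $\chi\circ\lambda=1$.

For $j\in\mathbb Z$ put $F_j=\nu_*(\cO_Z(-j\Delta)|_\Delta)$. This corresponds to the $H$-module induced from $\chi^j$. So $\lambda$ acts trivially on $F_j$, and $F_{-j}$ is its contragredient.

Let $\sigma$ be the class of $\cO_{\bar x}$, and let $\omega_Z[\dim x]$ be the induced dualizing complex on $Z$. Then $\nu_*\cO_Z$ and $\nu_*\omega_Z$ are models of $\sigma$ and $\sigma^*$. A nonzero subsheaf of $\nu_*\cO_Z$ contains some $I_y^m\nu_*\cO_Z$, so it has $F_j$ as a subquotient for all large $j$. Likewise, for large $j$, a nonzero subsheaf of $\nu_*\omega_Z$ has the subquotient $\nu_*(\omega_Z((1-j)\Delta)|_\Delta)$. By adjunction this is the Grothendieck dual of $F_{-j}$.

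Apply this to strictly good models of $\sigma$ for $p$ and of $\sigma^*$ for $\bar p$. For large $j$ and a constituent $L$ of $F_j$, we get
\[
p(L)>p(\sigma),\qquad -\dim y-p(L^\vee)>-\dim x-p(\sigma).
\]
Hence $p(L)>p(L^\vee)$. Now apply it to $\cO_{\bar x}\subset\nu_*\cO_Z$. We see that $L$ occurs in a tensor power of $N$. Having weight zero, it occurs in a tensor power of $N^\lambda$. So $p(L)=p(L^\vee)$ by Lemma \ref{constant}, a contradiction.
\end{proof}

Now let $G$ be reductive, with Borel subgroup $B$ and maximal torus $T\subset B$. Let $X_0$ be a spherical homogeneous space. An \emph{embedding} of $X_0$ is a normal $G$-variety with dense orbit $X_0$; it has finitely many orbits. Let $\Lambda$ be the lattice of weights $\chi$ of the $B$-eigenfunctions $f_\chi\in k(X_0)$.

We use the following facts from \cite{BP,Kn}. The map $v\mapsto(\chi\mapsto v(f_\chi))$ identifies the $G$-invariant $\mathbb Q$-valued valuations of $k(X_0)$ with a polyhedral cone $\cV\subset\Hom(\Lambda,\mathbb Q)$. This cone has non-empty interior and contains the image $\cV^-$ of the antidominant chamber. Each nonzero $v\in\cV$ is a positive multiple of the order of vanishing along the boundary of a smooth embedding, whose boundary is a single orbit of codimension one. If $v$ is interior to $\cV$, the stabilizers on that orbit contain maximal unipotent subgroups of $G$.

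The space $X_0$ is called \emph{wavefront} if $\cV=\cV^-$. Symmetric spaces are wavefront \cite[\S2]{SV}.

\begin{Thm}\label{spherical}
Every embedding of $X_0$ has an IC $t$-structure if and only if $X_0$ is wavefront.
\end{Thm}

\begin{proof}
Let $X_0$ be wavefront. We show that each orbit $y$ of an embedding $X$ is attractive; Theorem \ref{pair}(a) then applies, with $p^-=0$ and $p^+(y)=\dim X-\dim y$. The open orbit is trivially attractive. For the others we may assume $X\subset\mathbb P(V)$. Let $A$ be the homogeneous coordinate ring of the closure $\overline X$, and let $\fp$ be the ideal of $\bar y\subset\overline X$.

The normalized blow-up of $\bar y$ gives an invariant valuation with centre $\bar y$. It is the image of $-\lambda_0$ for some dominant rational coweight $\lambda_0$. For a homogeneous $B$-eigenvector $g\in A$ of positive degree, let $\mu(g)$ be its weight divided by its degree. Evaluate the valuation on the functions $g^{\deg f}/f^{\deg g}$, where $f\notin\fp$ is another such eigenvector. We find a constant $c$ such that
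\begin{equation}\label{face}
\langle\lambda_0,\mu(g)\rangle\le c,\quad\text{with equality iff }g\notin\fp .
\end{equation}

Let $\Pi$ be the set of simple coroots orthogonal to $\mu(g)$ for all $g\notin\fp$. Taking a product of eigenvectors, we find $f\notin\fp$ which vanishes on $\bar y\setminus y$, and such that $\mu(f)$ is orthogonal to no simple coroot outside $\Pi$. Let $\lambda$ be the average of $\lambda_0$ over the Weyl group of $\Pi$. Then $\lambda_0-\lambda$ is a non-negative combination of $\Pi$, and $\lambda$ is orthogonal to the corresponding roots. Hence $\lambda$ is dominant. Since each $\mu(g)$ is dominant, \eqref{face} holds for $\lambda$ too. Rescale $\lambda$ and $c$ so that $\lambda$ is integral.

The weights of $\lambda$ are now $\le cd$ on $A_d$, and $<cd$ on $\fp_d$. So they are $\le0$ on the functions on the affine variety $\overline X_f$, and $<0$ on the ideal of its non-empty closed subset $y\cap\overline X_f$. This subset therefore contains a $\lambda$-fixed point $o$, and the weights on $N$ are negative.

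The part of $\g$ of positive weight lies in the Lie algebra of the unipotent radical of the parabolic subgroup stabilizing $kf$. By the local structure theorem \cite{BLV}, that radical acts freely on $\overline X_f$. So the weights on $\h$ are $\le0$, and $\lambda^{-1}$ shows that $y$ is attractive.

Now let $X_0$ not be wavefront. Choose $v\notin\cV^-$ in the interior of $\cV$. Let $X=X_0\cup y$ be the corresponding embedding, and scale $v$ to be the order of vanishing along $y$. Both orbit inclusions are affine. If $X$ had an IC $t$-structure, Theorem \ref{affine} would give a cocharacter $\lambda$ of $H$ with weights $\le0$ on $\h$ and weight $-a<0$ on the line $N$.

Take a Borel subgroup of $H$ containing the image of $\lambda$. Its unipotent radical is a maximal unipotent subgroup of $G$. Moving $o$, we may assume that this subgroup is opposite to $B$, and that $\lambda$ takes values in $T$. Then $\lambda$ is dominant and $Bo$ is dense in $y$. So $y$ is the only $B$-stable prime divisor through $o$, and $f_\chi$ generates $\cO(-v(f_\chi)y)$ at $o$. Comparing weights gives $\langle\lambda,\chi\rangle=-a\,v(f_\chi)$ for all $\chi\in\Lambda$. Hence $v\in\cV^-$, a contradiction.
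\end{proof}

\begin{Ex}
Let $\mathbb G_m$ act on $\mathbb A^1$, with coordinate $t$ of weight $1$. Then $\Sigma=\{\eta\}\sqcup\mathbb Z$, and the models of $\eta$ are the modules $t^mk[t]$. A perversity defines a $t$-structure iff it is non-decreasing on $\mathbb Z$ and
\[
\inf_np(n)-1\le p(\eta)\le\sup_np(n).
\]
The IC $t$-structures are those for which both inequalities are strict. There are continuum many of them. The staggered ones have $p(n)$ an affine function of $n$.
\end{Ex}

\begin{Ex}
Finiteness of the number of orbits is not sufficient. By Theorem \ref{affine} there is no IC $t$-structure for $\mathbb G_a$ acting on $\mathbb P^1$. Nor is there one for $SL_2$ acting on the blow-up of the plane at the origin. On the exceptional curve, $\fu$ and $N$ have weights $2$ and $-1$.
\end{Ex}

\begin{Ex}\label{quadric}
Let $G=SO_{n+2}$, $n\ge3$. Let $X$ be the variety of pairs of nonzero isotropic vectors $(v_1,v_2)$, modulo $(v_1,v_2)\sim(tv_1,t^2v_2)$. It is smooth, with three orbits $x_0,x_1,x_2$. On them the vectors are, respectively, non-orthogonal, orthogonal and independent, and proportional. The dimensions are $2n+1$, $2n$ and $n+1$.

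The orbit $x_1$ is attractive. Indeed, take $\lambda$ with weights $1,2$ on $v_1,v_2$, weights $-1,-2$ on a dual isotropic pair, and weight $0$ on the orthogonal complement of these four vectors. The stabilizer preserves the flag $kv_2\subset kv_1+kv_2$, so the weights on $\h$ are $\ge0$. The line $N\cong kv_1\otimes kv_2$ has weight $3$. The orbit $x_2$ has stabilizer $SO_n\ltimes k^n$, and is neutral.

An admissible pair satisfies $p^+(x_2)\ge p^+(x_0)+2$ and $p^-(x_2)\le p^-(x_0)+n-2$. So equality of $p^\pm$ at $x_2$ forces $n\ge4$. For $n\ge4$ the pair $p^-=(0,0,2)$, $p^+=(0,1,2)$ is admissible. By Theorem \ref{pair}, an IC $t$-structure exists iff $n\ge4$.

By Lemma \ref{constant}, any strict perversity is constant on $\Sigma_{x_2}$. Strictness then makes it bounded on $\Sigma_{x_1}$. It cannot be constant there, because $x_1$ is a divisor. On the other hand, a function $r-\operatorname{step}$ is either constant or unbounded on each orbit, since the step is additive in tensor products \cite[\S2]{AT2}. So none of these IC $t$-structures is perverse in the sense of \cite{B}, or staggered.
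\end{Ex}

\begin{Rem}\label{open}
For every action, Theorem \ref{ic} reduces the existence of IC-sheaves to inequalities on a function on $\Sigma$. Suppose that some orbit is neither attractive nor neutral, and that Theorem \ref{affine} does not apply. Then a gap remains between the two parts of Theorem \ref{pair}, and we do not know a finite criterion.
\end{Rem}

\begin{thebibliography}{CLMP}

\bibitem[A]{A} P.~Achar, \emph{Staggered $t$-structures on derived categories of equivariant coherent sheaves}, arXiv:0709.1300.

\bibitem[AS]{AS} P.~Achar, D.~Sage, \emph{Staggered sheaves on partial flag varieties}, arXiv:0712.1615.

\bibitem[AT1]{AT} P.~Achar, D.~Treumann, \emph{Baric structures on triangulated categories and coherent sheaves}, arXiv:0808.3209.

\bibitem[AT2]{AT2} P.~Achar, D.~Treumann, \emph{Purity and decomposition theorems for staggered sheaves}, arXiv:0808.3210.

\bibitem[AJS]{AJS} L.~Alonso, A.~Jerem\'ias, M.~Saor\'in, \emph{Compactly generated $t$-structures on the derived category of a Noetherian ring}, arXiv:0706.0499.

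\bibitem[AB]{AB} D.~Arinkin, R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, arXiv:0902.0349.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[B]{B} R.~Bezrukavnikov, \emph{Perverse coherent sheaves (after Deligne)}, arXiv:math/0005152.

\bibitem[BLV]{BLV} M.~Brion, D.~Luna, T.~Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. 84 (1986).

\bibitem[BP]{BP} M.~Brion, F.~Pauer, \emph{Valuations des espaces homog\`enes sph\'eriques}, Comment. Math. Helv. 62 (1987), 265--285.

\bibitem[CLMP]{CLMP} A.~Clark, P.~Lank, K.~Manali-Rahul, C.~Parker, \emph{Classification and nonexistence for $t$-structures on derived categories of schemes}, arXiv:2404.08578.

\bibitem[Gab]{Gab} O.~Gabber, \emph{Notes on some $t$-structures}, in: Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[G]{G} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962).

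\bibitem[H]{H} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Kan]{Kan} R.~Kanda, \emph{Classifying Serre subcategories via atom spectrum}, Adv. Math. 231 (2012).

\bibitem[Kas]{Kas} M.~Kashiwara, \emph{$t$-structures on the derived categories of holonomic $\mathcal D$-modules and coherent $\mathcal O$-modules}, Mosc. Math. J. 4 (2004).

\bibitem[Kn]{Kn} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, in: Proceedings of the Hyderabad Conference on Algebraic Groups, 1991.

\bibitem[L]{L} P.~Lank, \emph{Dualizing complexes and $t$-structures for algebraic spaces}, arXiv:2602.20742.

\bibitem[SV]{SV} Y.~Sakellaridis, A.~Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem[Su]{Su} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974).

\bibitem[Ta]{Ta} R.~Takahashi, \emph{Faltings' annihilator theorem and $t$-structures of derived categories}, arXiv:2208.04455.

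\bibitem[Tr]{Tr} D.~Treumann, \emph{Staggered $t$-structures on toric varieties}, arXiv:0806.0696.

\end{thebibliography}

\end{document}
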